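\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\Om}{\Omega}
\newcommand{\oA}{\otimes_A}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\act}{\triangleright}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\title{\bf Gauss formula and Levi-Civita connection\\ in braided commutative geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
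We give a short proof of Aschieri's theorem that an arbitrary pseudo-Riemannian metric on a braided commutative algebra $A$, with triangular Hopf algebra symmetry, has a unique Levi-Civita connection. The Leibniz rule implies that every metric can be written as $\g=\dd y^k\oA\dd y_k$ with $y^k\otimes y_k\in A\otimes A$ braided symmetric. This algebraic version of an isometric embedding yields the connection through the one-term Gauss formula $\g^\flat(\nabla_vz)=v(z(y^k))\,\dd y_k$. Uniqueness and the Koszul formula follow from an identity in the group algebra of $S_3$. The method is illustrated on the tensor square of the Sweedler Hopf algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

On a noncommutative algebra a metric need not determine a Levi-Civita connection, and positive results often require it to be central or invariant. Arbitrary metrics were treated for the Moyal plane in \cite{ABDMSW} and for noncommutative tori in \cite{Ros}. For braided commutative algebras $A$ over a triangular Hopf algebra $H$, Weber \cite{Weber} proved existence and uniqueness for equivariant metrics. Aschieri \cite[\S 6.2]{A} then proved it for all metrics and gave an explicit expression of the connection. His theorem is the subject of this paper.

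The proof in \cite{A} defines the connection by a braided Koszul formula with six terms. One must check that their sum is balanced over $A$, is left $A$-linear and obeys a Leibniz rule, and then that the resulting connection is torsion free and metric compatible. This uses the Lie derivative of tensor fields, the lifting of covariant derivatives to tensor products, and the compatibility of sums of connections with duality. We know of no other proof in this generality. In neighbouring settings one instead corrects a reference connection by solving a linear problem for three-tensors \cite{BGJ,AW,MR1}.

We return to the original construction of Levi-Civita \cite{LC}: embed the space in a flat one, differentiate there, and project. Over the Moyal algebra this was carried out in \cite{CTZZ,ZZ}, starting from a given embedding. Closest to our argument is the work of Mesland and Rennie \cite[Appendix A]{MR1}, \cite{MR2}, who obtain Hermitian torsion free connections as Grassmann connections when a frame of closed one-forms is available. Our observation is that, in the setting of \cite{A}, suitable data exist for {\sl every} metric. Since no positivity is required of the ambient space, the Leibniz rule takes the place of an embedding theorem. The proof has three steps.

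{\sl i)} Every metric equals $\dd y^k\oA\dd y_k$ for a braided symmetric element $y^k\otimes y_k\in A\otimes A$. This follows from the braided version of
\begin{equation}\label{classical}
2a\,\dd b\vee\dd c=\dd(ab)\vee\dd c+\dd(ac)\vee\dd b-\dd(bc)\vee\dd a~,
\end{equation}
where $\vee$ is the symmetric product. The commutative identity \eqref{classical} is well known; for instance, it underlies the definition of the energy measure of a Dirichlet form \cite[\S 3.2]{FOT}.

{\sl ii)} The map $\pi(P)=P(y^k)\,(\g^\flat)^{-1}(\dd y_k)$ projects linear operators on $A$ onto vector fields, and $\nabla_vz=\pi(v\circ z)$ is a Levi-Civita connection. The Leibniz rule, the vanishing of the torsion and the metric compatibility each take a line or two.

{\sl iii)} As in the classical case, uniqueness and the Koszul formula come from permuting three arguments. The Koszul expression plays no role in the existence proof, so none of its linearity properties has to be checked.

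Section 2 recalls the setting. We take from the literature only the facts needed to state the theorem. Section 3 contains the proof. Step {\sl i)} uses that one-forms are generated by differentials, which holds under the standing assumption of \cite[\S 3.2]{A} (see also \cite[\S 3]{A2}). Since the statement in \cite[\S 6.2]{A} does not repeat this assumption, we show in Section \ref{sec:general} that it can be dropped. Section 4 gives an example.

\section{Braidings, vector fields and connections}

Let $\Bbbk$ be a commutative ring in which $2$ is invertible, for instance a field of characteristic zero or a ring of formal power series over one. We write $\otimes$ for $\otimes_\Bbbk$, sum over repeated indices, and often denote composition of maps by juxtaposition.

\subsection{Modules over a triangular Hopf algebra}

Let $H$ be a Hopf algebra with invertible antipode $S$ and triangular structure $\mathcal R$, and write $\mathcal R^{-1}=\bar R^\alpha\otimes\bar R_\alpha$. Left $H$-modules form a symmetric monoidal category \cite[Ch. 9]{Majid} with braiding
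\[
\tau(v\otimes w)={}^\alpha w\otimes{}_\alpha v:=(\bar R^\alpha\act w)\otimes(\bar R_\alpha\act v)~.
\]
Thus $\tau$ commutes with equivariant maps (naturality), and a composition of braidings depends only on the underlying permutation. On any triple tensor product we set
\[
s=\tau\otimes\id~,\qquad t=\id\otimes\tau~,\qquad\text{so that}\qquad s^2=t^2=1~,\quad sts=tst~.
\]
The braiding that moves the third factor to the front is $st$. The space $\Hom_\Bbbk(V,W)$ carries the adjoint action $(h\act L)(v)=h_{(1)}\act L(S(h_{(2)})\act v)$, for which the evaluation $\ev:L\otimes v\mapsto L(v)$ is equivariant.

Let $A$ be an $H$-module algebra whose product $\mu$ is braided commutative, $\mu\tau=\mu$. An $H$-equivariant $A$-bimodule is {\it symmetric} if $av={}^\alpha v\,{}_\alpha a$, or equivalently $va={}^\alpha a\,{}_\alpha v$. Symmetric bimodules are closed under $\oA$, and $\tau$ descends to an equivariant bimodule map $V\oA W\to W\oA V$ \cite{AS,BSS}.

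\subsection{Braided derivations and one-forms}

The {\it vector fields} $\X\subset\End_\Bbbk(A)$ are the maps $u$ with $u(ab)=u(a)b+{}^\alpha a\,({}_\alpha u)(b)$. They form a symmetric bimodule with $(au)(b)=a\,u(b)$, and they are closed under the equivariant bracket $[u,v]=u\circ v-{}^\alpha v\circ{}_\alpha u$ \cite{Weber}. The {\it one-forms} $\Om$ are the left $A$-linear maps $\X\to A$. They form a symmetric bimodule, whose structure is fixed by requiring the pairing $\la~,~\ra:\X\oA\Om\to A$ to be an equivariant bimodule map.

Define $\dd:A\to\Om$ by $\la u,\dd a\ra=u(a)$. It is equivariant because evaluation is, and the derivation rule $u(ab)=u(a)b+(ua)(b)$ says that $\dd(ab)=(\dd a)b+a\,\dd b$. With $m(a\otimes b):=a\,\dd b$, the symmetry of $\Om$ turns this into
\begin{equation}\label{leib}
\dd\,\mu=m(1+\tau)~.
\end{equation}

{\sl Throughout, $\X$ is assumed finitely generated and projective as a left $A$-module.} We fix dual bases $e_i\in\X$, $\omega^i\in\Om$, so that $u=\la u,\omega^i\ra e_i$ and $\theta=\omega^i\la e_i,\theta\ra$. For a left $A$-module $W$, the contraction $\la u,\theta\oA w\ra=\la u,\theta\ra w$ then identifies
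\begin{equation}\label{ident}
\Om\oA W\simeq\{\text{left $A$-linear maps }\X\to W\}~.
\end{equation}
Repeated contractions are nested: $\la u\otimes v,\gamma\ra=\la u,\la v,\gamma\ra\ra$, and likewise for three factors. By \eqref{ident} they determine the tensor being contracted.

To move braidings through contractions we use the map
\[
p:\X\otimes\X\otimes\Om\otimes\Om\to A\otimes A~,\qquad
p(v\otimes z\otimes\theta\otimes\eta)=\la v,{}^\alpha\eta\ra\otimes{}_\alpha\la z,\theta\ra~.
\]
By naturality, $p$ braids its arguments into the order $(v,\eta,z,\theta)$ and then pairs the first two and the last two. Exchanging $v$ with $z$ and $\theta$ with $\eta$ exchanges these two pairs. This gives the first of the identities
\begin{equation}\label{p}
p\,(\tau\otimes\tau)=\tau p~,\qquad
\mu p(v\otimes z\otimes\theta\otimes\eta)=\la v\otimes z,\theta\oA\eta\ra~,
\end{equation}
and the second is the symmetry of $\Om$. Since $\mu\tau=\mu$, they imply
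\begin{equation}\label{adj}
\la\tau(v\otimes z),\gamma\ra=\la v\otimes z,\tau\gamma\ra\qquad(\gamma\in\Om\oA\Om)~.
\end{equation}
As contractions are nested, on triple tensor products $s$ is therefore adjoint to $t$, and $t$ to $s$.

\subsection{Connections and torsion}

We use the definitions of \cite{A}. A {\it left connection} on $\X$ is a $\Bbbk$-linear map $\nabla:\X\to\Om\oA\X$ with $\nabla(az)=\dd a\oA z+a\nabla z$. It is not required to be equivariant. Its covariant derivative and its torsion are
\[
\nabla_vz=\la v,\nabla z\ra~,\qquad
T(v,z)=\nabla_vz-\nabla_{{}^\alpha z}\,{}_\alpha v-[v,z]~.
\]
The dual right connection $D:\Om\to\Om\oA\Om$ is defined through \eqref{ident} by
\begin{equation}\label{dual}
\la z,D\theta\ra=\dd\la z,\theta\ra-\la\nabla z,\theta\ra~,
\end{equation}
where $\la\eta\oA w,\theta\ra=\eta\la w,\theta\ra$; the right hand side is left $A$-linear in $z$. The sum of connections of \cite{AS} extends $D$ to a well-defined map on $\Om\oA\Om$,
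\begin{equation}\label{sum}
D(\theta\oA\eta)=t(D\theta\oA\eta)+{}^\alpha\theta\oA({}_\alpha D)(\eta)~.
\end{equation}
The action of $H$ on $D$ can be removed from this formula. Naturality gives $\tau(\ev\otimes\id)=(\id\otimes\ev)st$, that is, $(\id\otimes\ev)s=\tau(\ev\otimes\id)t$. Applying this to $D\otimes\theta\otimes\eta$ rewrites the last term of \eqref{sum}, and we get
\begin{equation}\label{sum2}
D(\theta\oA\eta)=t(D\theta\oA\eta)+st\big(D({}^\alpha\eta)\oA{}_\alpha\theta\big)~.
\end{equation}

\section{Riemannian geometry}

We first represent the metric by a symmetric tensor over $\Bbbk$ with exact factors, and express metric compatibility in terms of a representative. Uniqueness and existence of the Levi-Civita connection then follow.

\subsection{Metric tensor}

\begin{definition}[\cite{A}]
A metric is an element $\g\in\Om\oA\Om$ with $\tau\g=\g$ such that the left $A$-linear map $\g^\flat:\X\to\Om$, $z\mapsto\la z,\g\ra$, is bijective. A left connection on $\X$ is metric compatible if $D\g=0$. It is a Levi-Civita connection if in addition $T=0$.
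\end{definition}

A {\it symmetric representative} of $\g$ is a $\tau$-invariant element $\g^k\otimes\g_k\in\Om\otimes\Om$ with $\g=\g^k\oA\g_k$. Applying $\frac12(1+\tau)$ to any representative produces one. The key point is that its factors can be chosen exact.

\begin{lemma}[Algebraic embedding]\label{embedding}
Let $\Om=A\,\dd A$. For every $\g\in\Om\oA\Om$ with $\tau\g=\g$ there is $y=y^k\otimes y_k\in A\otimes A$ such that $\tau y=y$ and $\g=\dd y^k\oA\dd y_k$.
\end{lemma}

\begin{proof}
Set $\theta\vee\eta=(1+\tau)(\theta\oA\eta)$ and define $\varphi$ on $A\otimes A\otimes A$ by $\varphi(a\otimes b\otimes c)=a\,\dd b\vee\dd c$. The tensors $a\,\dd b\oA\dd c$ span $\Om\oA\Om$, so $\g=\frac12(1+\tau)\g$ lies in the image of $\varphi$. Equivariance of $\dd$ gives $\varphi t=\varphi$, hence
\begin{equation}\label{three}
\varphi(1+s)(1+t-ts)=\varphi(1+t)+\varphi(1-t)(s+st)=2\varphi~.
\end{equation}
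Thus $\g$ lies in the image of $\varphi(1+s)$. By \eqref{leib}, this map sends $a\otimes b\otimes c$ to $\dd(ab)\vee\dd c$. Therefore $\g=\dd a^j\vee\dd b_j$ for finitely many $a^j,b_j\in A$, and we take $y=(1+\tau)(a^j\otimes b_j)$.
\end{proof}

Equation \eqref{three} is the braided form of \eqref{classical}. It computes $y$ from any expression of $\g$.

Given a metric and a left connection, define $\Bbbk$-linear maps $\Gamma,F,B:\X\otimes\X\otimes\X\to A$ by their values on $\xi=u\otimes v\otimes z$:
\[
\Gamma(\xi)=\la u\otimes\nabla_vz,\g\ra~,\qquad
F(\xi)=u\big(\la v\otimes z,\g\ra\big)~,\qquad
B(\xi)=\la u\otimes[v,z],\g\ra~.
\]

\begin{lemma}\label{compat}
Let $\g^k\otimes\g_k$ be a symmetric representative of $\g$, and set $N=D\g^k\oA\g_k$. Then
\begin{equation}\label{N}
D\g=(1+s)tN~,\qquad
\la z,N\ra=\dd\la z,\g^k\ra\oA\g_k-(\id\oA\g^\flat)\nabla z~.
\end{equation}
Moreover, $\nabla$ is a Levi-Civita connection if and only if
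\begin{equation}\label{system}
\Gamma s(1+t)=F~,\qquad \Gamma(1-t)=B~.
\end{equation}
\end{lemma}

\begin{proof}
The first identity in \eqref{N} is \eqref{sum2} applied to a $\tau$-invariant tensor, and the second is \eqref{dual}.

Let $E(\xi)=\la u\otimes v,\dd\la z,\g^k\ra\oA\g_k\ra$, so that $\la\xi,N\ra=(E-\Gamma)(\xi)$. By \eqref{adj},
\[
\la\xi,D\g\ra=\la s(1+t)\xi,N\ra=(E-\Gamma)s(1+t)(\xi)~.
\]
Next, \eqref{leib}, \eqref{p} and the $\tau$-invariance of $\g^k\otimes\g_k$ give
\begin{equation}\label{dg}
\dd\la v\otimes z,\g\ra=m(1+\tau)p(v\otimes z\otimes\g^k\otimes\g_k)
=mp\big((1+\tau)(v\otimes z)\otimes\g^k\otimes\g_k\big)~.
\end{equation}
By the definition of $p$ we have $mp(v\otimes z\otimes\g^k\otimes\g_k)=\la v,\tau(\dd\la z,\g^k\ra\oA\g_k)\ra$, and by \eqref{adj} the contraction of this one-form with $u$ is $Es(\xi)$. Contracting \eqref{dg} with $u$ therefore gives $F=Es(1+t)$. Hence $D\g=0$ is equivalent to the first equation in \eqref{system}.

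Finally, $(\Gamma(1-t)-B)(\xi)=\la u,\g^\flat(T(v,z))\ra$, so the second equation is equivalent to $T=0$.
\end{proof}

\subsection{Levi-Civita connection}

The Koszul expression of \cite{A} is
\begin{align*}
K_\g(u\otimes v\otimes z)={}&u\big(\la v\otimes z,\g\ra\big)
-{}^\alpha v\big(\la{}_\alpha u\otimes z,\g\ra\big)
+{}^{\alpha\beta}z\big(\la{}_\alpha u\otimes{}_\beta v,\g\ra\big)\\
&-\la[u,v]\otimes z,\g\ra+\la u\otimes[v,z],\g\ra+\la[u,{}^\beta z]\otimes{}_\beta v,\g\ra~.
\end{align*}

\begin{theorem}[Uniqueness and Koszul formula]\label{unique}
A metric $\g$ has at most one Levi-Civita connection. Such a connection satisfies
\begin{equation}\label{koszul}
2\la{}^\alpha v\otimes\nabla_{{}_\alpha u}z,\g\ra=K_\g(u\otimes v\otimes z)~,\qquad
\nabla_vz=\tfrac12(\g^\flat)^{-1}\big(\omega^iK_\g({}^\alpha v\otimes{}_\alpha e_i\otimes z)\big)~.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{adj} and the equivariance of the bracket, $\la[u,v]\otimes z,\g\ra=\la\tau([u,v]\otimes z),\g\ra=Bst(\xi)$. Hence $K_\g=F(1-s+st)+B(-st+1+s)$. In the group algebra of $S_3$ we have
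\begin{align*}
s(1+t)(1-s+st)&=s-1+t+st+ts-sts~,\\
(1-t)(1+s-st)&=s+1-t-st-ts+tst~,
\end{align*}
and these add up to $2s$. So \eqref{system} gives $K_\g=2\Gamma s$, which is the first formula. Evaluating $2\Gamma=K_\g s$ on $e_i\otimes v\otimes z$ gives $2\la e_i,\g^\flat(\nabla_vz)\ra=K_\g({}^\alpha v\otimes{}_\alpha e_i\otimes z)$, and the second formula follows. It determines $\nabla$ by \eqref{ident}.
\end{proof}

The second formula in \eqref{koszul} is the explicit expression of \cite{A}, where $(\g^\flat)^{-1}$ is written as contraction with the inverse metric tensor.

\begin{theorem}[Levi-Civita connection]\label{main}
Let $H$ be a triangular Hopf algebra and $A$ a braided commutative $H$-module algebra, with $\X$ finitely generated and projective and $\Om=A\,\dd A$. Every metric $\g$ on $A$ has a unique Levi-Civita connection. It is given by \eqref{koszul}, and also by the Gauss formula
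\begin{equation}\label{gauss}
\g^\flat(\nabla_vz)=v\big(z(y^k)\big)\,\dd y_k~,
\end{equation}
for any $y$ as in Lemma \ref{embedding}.
\end{theorem}

\begin{proof}
By Theorem \ref{unique} it suffices to construct a Levi-Civita connection that satisfies \eqref{gauss}. Let $\g^k\otimes\g_k$ be a symmetric representative and set $f_k=(\g^\flat)^{-1}(\g_k)$. Applying $(\g^\flat)^{-1}$ to $\g^\flat(z)=\la z,\g^k\ra\g_k$ gives $z=\la z,\g^k\ra f_k$. Hence
\begin{equation}\label{grass}
\nabla z:=\dd\la z,\g^k\ra\oA f_k
\end{equation}
satisfies $\nabla(az)=\dd a\oA z+a\nabla z$; it is the Grassmann connection of the dual bases $f_k,\g^k$. By construction $(\id\oA\g^\flat)\nabla z=\dd\la z,\g^k\ra\oA\g_k$. So \eqref{N} gives $N=0$, and then $D\g=0$.

Now choose the representative $\dd y^k\otimes\dd y_k$ of Lemma \ref{embedding}. The $\Bbbk$-linear map
\[
\pi:\End_\Bbbk(A)\to\X~,\qquad \pi(P)=P(y^k)f_k~,
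\]
is the identity on $\X$, since $z=z(y^k)f_k$. Contracting \eqref{grass} with $v$ gives $\nabla_vz=\pi(v\circ z)$, which is \eqref{gauss}. Therefore $T(v,z)=\pi([v,z])-[v,z]=0$.
\end{proof}

\subsection{One-forms not generated by differentials}\label{sec:general}

Under the standing assumption of \cite{A} the proof is complete. If $\Om$ is larger than $A\,\dd A$, the connection \eqref{grass} is still metric compatible, and the classical correction \cite[Ch. IV, \S 2]{KN} removes its torsion.

\begin{proposition}\label{general}
Existence, uniqueness and the formulae \eqref{koszul} hold without the assumption $\Om=A\,\dd A$.
\end{proposition}

\begin{proof}
Lemma \ref{compat} and Theorem \ref{unique} do not use the assumption, so only existence remains. Let $\nabla$ be the metric compatible connection \eqref{grass}, for any symmetric representative. Its torsion is $T=Q(1-\tau)$, where $Q(v\otimes z)=\nabla_vz-v\circ z\in\End_\Bbbk(A)$. The map $Q$ is left $A$-linear, and it is balanced over $A$ because
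\[
\nabla_v(az)=v(a)z+\nabla_{va}z~,\qquad v\circ(az)=v(a)z+(va)\circ z~.
\]
So $\Theta:=\Gamma(1-t)-B$, which sends $\xi$ to $\la u\otimes T(v,z),\g\ra$, is a left $A$-linear map on $\X\oA\X\oA\X$. The same then holds for $C:=-\frac12\Theta(1+s+st)$. From $\Theta t=-\Theta$ and $sts=tst$ we get
\[
C(1-t)=-\tfrac12\Theta(1-t)=-\Theta~,\qquad
Cs(1+t)=-\tfrac12\Theta(1+s-st)(1+t)=0~.
\]
Thus $\Gamma+C$ solves \eqref{system}. Using \eqref{ident} twice, write $C(\xi)=\la u\otimes v,\Psi z\ra$ with $\Psi:\X\to\Om\oA\Om$ left $A$-linear. Then $\nabla+(\id\oA(\g^\flat)^{-1})\Psi$ is a left connection whose associated map is $\Gamma+C$. It is a Levi-Civita connection by Lemma \ref{compat}.
\end{proof}

\section{Example}

Let $A$ be the tensor square of the Sweedler Hopf algebra, with the calculus of \cite[\S 7.2]{A}. Its two nilpotent generators $x,x'$ commute, square to zero, and braid as
\[
\tau(x\otimes x)=-x\otimes x~,\qquad \tau(x'\otimes x')=-x'\otimes x'~,\qquad \tau(x\otimes x')=x'\otimes x~.
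\]
The module $\Om$ is free on $\dd x,\dd x'$, with dual vector fields $u,u'$. Consider the metric $\g=(\dd x\vee\dd x')(1+x+x')$ studied there, which is neither central nor equivariant. From $\dd x\vee\dd x=\dd x'\vee\dd x'=0$ and $\dd(xx')=x'\dd x+x\,\dd x'$ we find
\[
\g=(1-x-x')\,\dd x\vee\dd x'=\dd x\vee\dd x'-\dd(xx')\vee\dd(x+x')~.
\]
We may therefore take
\[
y=x\otimes x'+x'\otimes x-xx'\otimes(x+x')+(x+x')\otimes xx'~.
\]
For $v,z\in\{u,u'\}$ only the third term contributes to \eqref{gauss}. We read off $\nabla_uu=\nabla_{u'}u'=0$ and $\g^\flat(\nabla_uu')=\g^\flat(\nabla_{u'}u)=-\dd x-\dd x'$. Since $\g^\flat(u)=(1+x-x')\dd x'$ and $\g^\flat(u')=(1-x+x')\dd x$, this gives
\[
\nabla_uu'=\nabla_{u'}u=-(1+x-x')^{-1}u-(1-x+x')^{-1}u'~,
\]
in agreement with the solution of the eight Koszul equations in \cite[\S 7.2.2]{A}.

\begin{thebibliography}{99}

\bibitem{A} P.~Aschieri, {\it Cartan structure equations and Levi-Civita connection in noncommutative geometry}, J. Geom. Phys. {\bf 224} (2026) 105800, arXiv:2006.02761.

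\bibitem{A2} P.~Aschieri, {\it Bianchi identities in noncommutative geometry}, arXiv:2608.24536.

\bibitem{ABDMSW} P.~Aschieri, C.~Blohmann, M.~Dimitrijevi\'c, F.~Meyer, P.~Schupp, J.~Wess, {\it A gravity theory on noncommutative spaces}, Class. Quantum Grav. {\bf 22} (2005) 3511.

\bibitem{AS} P.~Aschieri, A.~Schenkel, {\it Noncommutative connections on bimodules and Drinfeld twist deformation}, Adv. Theor. Math. Phys. {\bf 18} (2014) 513.

\bibitem{AW} P.~Aschieri, T.~Weber, {\it Metric compatibility and Levi-Civita connections on quantum groups}, arXiv:2209.05453.

\bibitem{BSS} G.~E.~Barnes, A.~Schenkel, R.~J.~Szabo, {\it Nonassociative geometry in quasi-Hopf representation categories I: Bimodules and their internal homomorphisms}, J. Geom. Phys. {\bf 89} (2015) 111.

\bibitem{BGJ} J.~Bhowmick, D.~Goswami, S.~Joardar, {\it A new look at Levi-Civita connection in noncommutative geometry}, arXiv:1606.08142.

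\bibitem{CTZZ} M.~Chaichian, A.~Tureanu, R.~B.~Zhang, X.~Zhang, {\it Riemannian geometry of noncommutative surfaces}, arXiv:hep-th/0612128.

\bibitem{FOT} M.~Fukushima, Y.~Oshima, M.~Takeda, {\it Dirichlet Forms and Symmetric Markov Processes}, de Gruyter (1994).

\bibitem{KN} S.~Kobayashi, K.~Nomizu, {\it Foundations of Differential Geometry}, Vol. I, Interscience (1963).

\bibitem{LC} T.~Levi-Civita, {\it Nozione di parallelismo in una variet\`a qualunque e conseguente specificazione geometrica della curvatura riemanniana}, Rend. Circ. Mat. Palermo {\bf 42} (1917) 173.

\bibitem{Majid} S.~Majid, {\it Foundations of Quantum Group Theory}, Cambridge University Press (1995).

\bibitem{MR1} B.~Mesland, A.~Rennie, {\it Existence and uniqueness of the Levi-Civita connection on noncommutative differential forms}, arXiv:2403.13735.

\bibitem{MR2} B.~Mesland, A.~Rennie, {\it Curvature and Weitzenb\"ock formula for the Podle\'s quantum sphere}, arXiv:2406.18483.

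\bibitem{Ros} J.~Rosenberg, {\it Levi-Civita's theorem for noncommutative tori}, SIGMA {\bf 9} (2013) 071.

\bibitem{Weber} T.~Weber, {\it Braided Cartan calculi and submanifold algebras}, J. Geom. Phys. {\bf 150} (2020) 103612, arXiv:1907.13609.

\bibitem{ZZ} R.~B.~Zhang, X.~Zhang, {\it Projective module description of embedded noncommutative spaces}, arXiv:0810.2357.

\end{thebibliography}

\end{document}
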